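\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\begin{center}{\bfseries Strand Splitting by Finitely Many Rules.\\
Local Normal Forms for the Braided Thompson Groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3pt}

\section{Introduction}

We give normal forms for the braided Thompson groups $BV$ and $\widehat{BV}$ that are recognized by reading two letters at a time, and a finite set of rewriting rules that computes them.

These groups were introduced by Brin \cite{brin1} and, independently, by Dehornoy \cite{dehornoy}. The main algebraic results of \cite{brin1} concern $\widehat{BV}$ and its unbraided version $\widehat V$. They are a presentation on infinitely many generators, and a normal form that assigns to each element a unique reduced triple of a forest, a braid and a forest. Finite presentations are derived in \cite{brin2}. Bux and Sonkin \cite{buxsonkin} put the braid of a reduced triple in greedy form and compute the result in polynomial time. These normal forms are not words in a finite generating set, and whether a triple is reduced depends on the whole braid and on both forests.

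Our results apply to each of $\widehat{BV}$, $BV$, $\widehat V$ and $V$. Theorem~\ref{NF} gives an explicit set of at most $26$ generators, and an explicit table of the generators that may follow each one. Every element is represented by exactly one word that obeys the table. The normal forms thus make up a regular language that is closed under taking subwords. No test could be more local, since a non-trivial group is not a free monoid.

Theorem~\ref{RW} gives finitely many rewriting rules, over a larger finite alphabet, whose irreducible words are these normal forms. If the rules are applied from the right, then every word reaches its normal form in finitely many steps. So one finite system supplies both a presentation and a normal form, and it satisfies both conclusions of Newman's lemma as stated in \cite[Proposition 2.1]{brin1}. It follows that the four groups are autostackable in the sense of \cite{bhh}.

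The strongest statement of this kind would be that the groups have finite complete presentations, in which the rules terminate in whatever order they are applied. We do not prove that, and we do not know whether it is true.

The closest earlier work is on Thompson's group $F$. Guba and Sapir \cite{gubasapir} found a regular normal form for $F$, and Corwin, Golan, Hermiller, Johnson and \v{S}uni\'c \cite{cghjs} proved that $F$ is autostackable. We know of no earlier regular normal form for the braided groups. Its existence is not a formal matter. Bodart \cite{bodart} shows that a finitely presented group with solvable word problem need not have one, and that the group generated by the finitary permutations of $\mathbf Z$ and the shift has none.

We borrow three ideas. Our treatment of braiding is a variant of Artin's combing \cite{artin}, in which the strands already dealt with travel together as one cable. Reading a forest from left to right with a moving pointer comes from \cite{gubasapir} and \cite{belkbrown}. The fact that two rotations connect all trees of a given size is from \cite{cleary}.

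\section{Conventions, definitions and needed facts}

\subsection{Outline}
Let $G$ be $BV$ or $V$. The normal form of an element builds its bottom tree one leaf at a time, from left to right. A \emph{walk} finds the point that is sent to the left end. A \emph{route} takes the cable of finished strands to the next strand. A \emph{sweep} alternates routes with the splittings and merges that build the tree. We treat these in turn, assemble the normal forms, and then find the rewriting rules.

\subsection{Triples}
Products are read from left to right and groups act on the right. When $G=V$, the word ``braid'' means ``permutation.'' Nodes are finite binary words, and the \emph{cone} $v$ is the set of infinite binary sequences that begin with $v$. The trivial tree is $\bullet$. The tree with left and right subtrees $S_0$ and $S_1$ is $(S_0,S_1)$, and we put $(S_0,S_1)^\tau=(S_1,S_0)$.

An element $g$ of $G$ is given by a triple $(S,\beta,T)$, in which the braid $\beta$ joins the leaves of the \emph{top tree} $S$ to those of the \emph{bottom tree} $T$. If a strand joins $u$ to $v$, then $g$ sends each sequence $u\xi$ to $v\xi$. Whenever this formula holds we say that $g$ carries the cone $u$ \emph{rigidly} to the cone $v$. The elements with trivial braid form the subgroup $F$.

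A triple is expanded by splitting a strand into two parallel strands and adding a caret at each end. By \cite[Theorem 2]{brin1}, the triples for $g$ are exactly the iterated expansions of one of them. So the top trees of $g$ are the trees that contain a certain smallest one, and each determines its triple. Whether the strands on the two sides of a given gap between leaves are parallel is not changed by expansion.

A word $x_1\cdots x_p$ in elements of $G$ \emph{fits} the tree $S_0$ if there are triples $(S_{i-1},\beta_i,S_i)$ for its letters $x_i$. All the $S_i$ then have the same number of leaves, and the word fits every tree that contains $S_0$.

Let $D$ be the set of sequences that end in $0^\infty$. It consists of $o=0^\infty$ and the points $[v]=v10^\infty$. Put $h=[\emptyset]=10^\infty$. The left ends of the leaves of a tree are $o$ and the points $[v]$ with $v$ an internal node. Let $H$ be the stabilizer of $o$ in $G$.

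\subsection{Some elements}
We define five elements of $F$ by listing the leaves of their trees.
\begin{align*}
r&:(0,10,11)\to(00,01,1), & b&:(0,100,101,11)\to(00,01,10,11),\\
s&:(0,100,101,11)\to(0,10,110,111), & c&:(00,010,011,1)\to(00,01,10,11),\\
m&:(000,001,01,1)\to(00,010,011,1).
\end{align*}
Put $\ell=r^{-1}$. Composing the maps gives
\begin{equation}\label{srrm} srrm=r.\end{equation}

Let $\tau$ be the element with two strands and braid $\sigma_0$. It interchanges $o$ and $h$. Let $\varphi:G\to G$ be the embedding that places a copy of an element on the cone $1$, with an unbraided strand from $0$ to $0$ on its left. For $f\in G$ we write
\[\bar f=\tau f\tau^{-1},\qquad f^*=\varphi(\bar f).\]

\section{Walks}

A \emph{walk} is a word in $r,\ell,b,c$ in which $r$ is followed only by $r$ or $b$, in which $\ell$ is followed only by $\ell$ or $c$, and in which $b$ and $c$ are followed only by $b$ or $c$.

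\begin{lemma}\label{walk}
For each node $v$ there is exactly one walk $W(v)$ that sends $[v]$ to $h$. It has length at most $|v|$, and it fits every tree in which $v$ is internal. If $v=v_0v_1$ with $|v_0|\ge2$, then its first $|v_0|-2$ letters depend only on $v_0$, fit every tree that contains $v_0$, and carry the cone $v_0$ rigidly to a cone of depth $2$.
\end{lemma}

\begin{proof}
Divide the non-empty nodes into four classes, one for each letter. The classes, and the action of each letter on the points $[v]$ of its own class, are as follows.
\[\begin{array}{ll}
r: & 1\mapsto\emptyset,\quad 11u\mapsto 1u,\\
\ell: & 0\mapsto\emptyset,\quad 00u\mapsto 0u,\\
b: & 10\mapsto\emptyset,\quad 100u\mapsto01u,\quad 101u\mapsto10u,\\
c: & 01\mapsto\emptyset,\quad 010u\mapsto01u,\quad 011u\mapsto10u.
\end{array}\]
Each letter takes its class bijectively to the union of $\{\emptyset\}$ and the classes of the letters that may follow it. It also shortens the node. Existence, uniqueness and the bound on length follow by induction.

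The internal nodes of the smallest top tree of a letter are prefixes of every node in its class. On a cone of depth at least $3$ in its class, the letter is rigid and lowers the depth by one. This gives the other claims.
\end{proof}

The \emph{first stop} of $g\in G$ is the point $og^{-1}\tau\in D$. It is $[v]$ exactly when $g\in\overline{W(v)}H$, and it is $o$ exactly when $g\in\tau H$. This proves the following.

\begin{cor}\label{Htrans}
The barred walks and $\tau$ form a left transversal for $H$ in $G$.
\end{cor}

\section{Incorporating braids}

Let $K$ be the subgroup of elements that have a triple with a strand from the leaf $0$ to the leaf $0$. Deleting that strand gives a homomorphism $\delta:K\to G$ with $\delta(\varphi(g))=g$. Thus $K=N\rtimes\varphi(G)$, where $N=\ker\delta$.

Let $K_0\le K$ consist of the elements for which the first two strands of such a triple are parallel. Then $\delta$ maps $K_0$ isomorphically onto $H$, and the inverse doubles the first strand. We have $K\cap F\le K_0$. The subgroup $K_1=rKr^{-1}$ consists of the elements with parallel strands from $0$ to $0$ and from $10$ to $10$. Hence $K_1\le K_0$ and $s^{-1}K_1s\le K_1$.

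If $G=V$, then $N$ is trivial, and the letters $y$ and $z$ defined next are to be left out everywhere. Suppose that $G=BV$. Let $z=\tau^2$, which commutes with $\varphi(G)$. For $\xi\in D-\{o\}$, let $Y_\xi\in N$ be the element in which the strand at $0$ encircles the strands of the cone $1$ that lie to the left of $1\xi$. If there are $i$ of these, its braid is $\sigma_0\cdots\sigma_{i-1}\sigma_{i-1}\cdots\sigma_0$. Put $Y_o=z$.

By \cite{artin}, these braids for $1\le i\le n$ are a free basis for the group of pure braids on $n+1$ strands that become trivial when the first strand is deleted. So the $Y_\xi$ with $\xi$ the left end of a leaf of $S$ are a free basis for the elements of $N$ with top tree $(\bullet,S)$. Put
\[y_\xi=\tau^*Y_\xi(\tau^*)^{-1},\qquad y=y_h.\]
Then $N$ is free on $\{y_\xi\mid\xi\in D\}$, we have $y_o=z$, and
\begin{equation}\label{conj} f^*y_\xi(f^*)^{-1}=y_{\xi f^{-1}}\qquad(f\in F).\end{equation}

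If $f\in F$ fixes $h$, then $f$ preserves the cones $0$ and $1$, so $\bar f\in F$ and $f^*\in K_0$. For $\xi\ne o$ we may therefore define $C_\xi=f^*K_0$, where $f$ is any element of $F$ with $\xi f=h$. Put $C_o=\tau^*K_0$. Since $f^*\tau^*=\tau^*\varphi(f)$, we have in all cases
\begin{equation}\label{cosets} f^*C_\xi=C_{\xi f^{-1}}\qquad(f\in F).\end{equation}
As $\delta^{-1}(H)=N\rtimes K_0$, the set $NC_\xi$ consists of the $k\in K$ for which $\delta(k)$ has first stop $\xi$. It follows that each left coset of $K_0$ in $K$ is $\nu C_\xi$ for a unique pair $(\nu,\xi)\in N\times D$. We call this pair its \emph{label}.

A \emph{closed route} is a concatenation of pieces $z^{\pm1}$ and $W(v)^*y^{\pm1}$ in which no letter $y^{\pm1}$ or $z^{\pm1}$ is next to its inverse. A \emph{route} is a closed route followed by a starred walk or by $\tau^*$. Empty words are allowed.

\begin{lemma}\label{route}
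The closed routes form a left transversal for $\varphi(G)$ in $K$, and the routes form a left transversal for $K_0$ in $K$. If $k\in K$ has top tree $(\bullet,S)$, then the representatives of $k\varphi(G)$ and $kK_0$ both fit $(\bullet,S)$.
\end{lemma}

\begin{proof}
Suppose that a closed route has value $\nu f^*$ with $\nu\in N$ and $f\in F$. By (\ref{conj}), appending $W(v)^*y^{\pm1}$ gives the value
\[\nu\,y_\xi^{\pm1}\,(fW(v))^*,\qquad \xi=[v]f^{-1},\]
and appending $z^{\pm1}$ gives $\nu y_o^{\pm1}f^*$. So each letter $y_\xi^{\pm1}$ is appended to $\nu$ by exactly one piece. It cancels the last letter of $\nu$ exactly when that piece is the inverse of the last letter of the route. Thus closed routes correspond bijectively to reduced words in the basis of $N$, which is the first claim.

By (\ref{cosets}), appending $W(v)^*$ gives the label $(\nu,[v]f^{-1})$ and appending $\tau^*$ gives the label $(\nu,o)$. Each label occurs once, which is the second claim.

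If $S$ is trivial, then $k$ is a power of $z$. Otherwise let $(\nu,\xi)$ be the label of $kK_0$. The point $\xi$ is the left end of a leaf of $S^\tau$, so the route $e$ with label $(1,\xi)$ fits $(\bullet,S)$. The element $k_0\in K_0$ with $\delta(k_0)=\delta(e^{-1}k)$ has a triple on the same trees as $e^{-1}k$. Hence $\nu=kk_0^{-1}e^{-1}$ has top tree $(\bullet,S)$, and involves only those $y_\eta$ with $\eta$ the left end of a leaf of $S^\tau$. The same holds for $k\,\varphi(\delta(k))^{-1}$. Now apply Lemma~\ref{walk} to one piece after another.
\end{proof}

\section{Sweeps}

An element with top tree $(S_0,S)$ lies in $KF$ exactly when the strands from $S_0$ are parallel and end at the first leaves of the bottom tree. It is then $kf$, where $f\in F$ and $k\in K$ has top tree $(\bullet,S)$. It lies in $K_0F$ exactly when the next strand is parallel to these as well.

Call the cones $0^j1$ and $1^j0$ with $j\ge1$ \emph{items}. The element $r$ carries each item rigidly to the next one on its left. Let $P$ be the set of $g\in KF$ that carry each item $0^j1$ rigidly to some cone $J_j(g)$, in such a way that $J_{j+1}(g)$ and $J_j(g)$ are not siblings for any $j\ge2$. Let $P^\circ$ be the subset on which they are not siblings for $j=1$ either. Put $Q=P^\circ\cap K_0F$.

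Both $P$ and $P^\circ$ are invariant under left multiplication by $K$, and contain the powers of $r$. An element $g\in P$ takes the cone $0$ to a proper initial segment of the Cantor set, preserving order. So each $J_j(g)$ lies in an item. A finite partition of a cone into two or more cones includes two siblings. Therefore
\begin{equation}\label{items}
\mbox{if $g\in P^\circ$, then each item in the image of the cone $0$ is some $J_j(g)$.}
\end{equation}

\begin{lemma}\label{decomp}
With $e$ running over the routes, there are disjoint unions
\[P=mP\sqcup P^\circ,\qquad P^\circ=\bigsqcup_e eQ,\qquad Q=rP\sqcup\bigsqcup_{j\ge1}s^jr\,(P-rmP).\]
\end{lemma}

\begin{proof}
The element $m$ is supported in the cone $0$ and commutes with $K$, so $mKF=KF$. For $g\in P$, the cones $J_2(mg)$ and $J_1(mg)$ are the halves of $J_1(g)$, and $J_{j+1}(mg)=J_j(g)$ for $j\ge2$. Since $J_2(mg)$ is a left half, it is not the sibling of $J_3(mg)$. This gives $mP\subseteq P-P^\circ$, and the same formulas read backwards give equality.

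The second union follows from Lemma~\ref{route} and $K\cap F\le K_0$.

We have $rKF=K_1F\subseteq K_0F$ and $J_j(rg)=J_{j+1}(g)$. So $rP\subseteq Q$, and also $s^jrP\subseteq Q$ since $s\in K_0$. Conversely, let $g\in Q$ have top tree $(S_0,S)$ with $S$ non-trivial, and let $10^i$ be its first leaf in the cone $1$. Then $(s^{i-1}r)^{-1}g$ has a triple with the same braid and with a top tree of the form $((S_0,\bullet),S')$, and so it lies in $P$. Thus $Q$ is the union of the sets $s^jrP$. By (\ref{srrm}) we have $s^{j-1}rP=s^jr\,(rmP)$. So the union is increasing, and its successive differences are as stated.
\end{proof}

A \emph{syllable} is the letter $m$, or a word $es^jr$ with $e$ a route and $j\ge0$. Lemma~\ref{decomp} writes each $g\in P$ in a definite way as a \emph{first syllable} times a \emph{remainder} in $P$. Repeating with the remainder gives an infinite word, the \emph{spelling} of $g$. An element lies in $rmP$ exactly when its spelling begins with $rm$. Thus no spelling contains $srrm$. The spelling of a power of $r$ is $rrr\cdots$.

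\begin{lemma}\label{fit}
Let $g\in P$ have top tree $(S_0,S)$. If its first syllable is $m$, then $m$ fits this tree. If its first syllable is $es^jr$, then $e$ fits this tree and one of the following holds.
\begin{enumerate}
\item[(a)] The tree $S$ is trivial and $e^{-1}g=\ell^i$ for some $i\ge0$.
\item[(b)] The whole syllable fits, and the remainder has a top tree whose right subtree has fewer leaves than $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $00$ is not an internal node, then $J_2(g)$ has the form $0^i1$ and is not a left half, so $g\notin mP$. This gives the claim about $m$. The route fits by Lemma~\ref{route}, so we may assume that $g\in Q$.

If $S$ is trivial, then all strands are parallel. So $g$ lies in $F$ and is rigid on the cone $1$, and (\ref{items}) gives (a). Otherwise $j\le i-1$ in the notation of the last proof, which gives (b).
\end{proof}

A \emph{sweep} is a finite word $u$, not ending in $r$, such that $urrr\cdots$ is a concatenation of syllables that does not contain $srrm$.

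\begin{prop}\label{sweep}
(a) Let $u$ be a finite concatenation of syllables and let $g\in P$. If $u$ followed by the spelling of $g$ does not contain $srrm$, then it is the spelling of $ug$.

(b) The elements of $P$ are the products $ur^k$ with $u$ a sweep and $k\in\mathbf Z$, and each has only one such expression.
\end{prop}

\begin{proof}
Part (a) follows from Lemma~\ref{decomp} by induction on the number of syllables. It shows that $ur^k$ lies in $P$ and has spelling $urrr\cdots$, which gives uniqueness in (b).

Passing to the remainder after a syllable $m$ replaces the cone $J_1$ by its parent. So only finitely many consecutive syllables are $m$. By Lemma~\ref{fit} and induction on the number of leaves of $S$, some remainder is a power of $r$. This gives existence.
\end{proof}

The larger groups need a relative version. Let $P^+$ be the set of elements of $P$ that take the cone $0$ into itself.

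\begin{lemma}\label{plus}
The set $P^+$ is the disjoint union of the cosets $uK$, where $u$ runs over the finite concatenations of syllables that do not contain $srrm$. If $g\in uK$, then $u$ begins the spelling of $g$ and fits every non-trivial top tree of $g$.
\end{lemma}

\begin{proof}
Each $uK$ lies in $P^+$. Given $g\in P^+$, consider $g$ and its successive remainders. These are eventually positive powers of $\ell$, so there is a last one $g'$ in $P^+$. The first syllable of $g'$ is not $m$, and the next remainder enlarges the image of the cone $0$ by one cone inside an item. That item must lie in the cone $1$, so $g'$ takes the cone $0$ onto itself. By (\ref{items}) it fixes the cone $0$ pointwise. Since $g'\in KF$, we get $g'\in K$.

Let $k\in K$. Its spelling does not begin with $m$. Nor does it begin with $rm$, since $J_1(k)=01$ is not a left half. By Proposition~\ref{sweep}(a), the spelling of $uk$ begins with $u$. So if $uK=u'K$, we may assume that $u'=uu''$, where $u''$ is a concatenation of syllables with value in $K$. If $u''$ contained $r$, it would take the cone $0$ to a proper subset of itself. Thus $u''$ is a power of $m$, and hence is empty.

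The last claim follows from Lemma~\ref{fit}, since an element of $P^+$ that falls under case (a) of that lemma is already in $K$.
\end{proof}

\section{Normal forms}

\subsection{The groups $BV$ and $V$}
Let $\pi=(\tau^*r)^{-1}$.

\begin{lemma}\label{pi}
Let $P'$ be $P$ or $P^+$. For $n\ge0$ the sets $\pi^nP'$ increase with $n$ and are invariant under left multiplication by $K$. Further,
\[H=P'\sqcup\bigsqcup_{n\ge1}\pi^n\,(P'-\tau^*rP'),\]
and $H$ is generated by $K$ and $\pi$.
\end{lemma}

\begin{proof}
We have $KP'=P'$, $rP'\subseteq P'\subseteq H$ and $r^nKr^{-n}\le K$. So the sets $r^{-n}P'$ increase and are invariant under $K$. By induction, $\pi^nP'=r^{-n}P'$.

If $g\in H$ and $n$ is large, then $r^ng$ has a strand from $0$ to some $0^i$ with $i\ge1$. Hence $r^ng\in Kr^{i-1}\subseteq P^+$. All the claims follow.
\end{proof}

Combine Corollary~\ref{Htrans}, Lemma~\ref{pi} and Proposition~\ref{sweep}. We find that each element of $G$ is represented by exactly one word
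\begin{equation}\label{long} a\,\pi^n\,u\,r^k,\end{equation}
where $a$ is $\tau$ or a barred walk, $n\ge0$, $u$ is a sweep, and $urrr\cdots$ does not begin with $\tau^*r$ if $n\ge1$. We write $r^k$ as a power of $\ell$ when $k<0$. The last condition says that $\pi\tau^*$ occurs only as part of $\pi\tau^*s$.

To make all the conditions refer to adjacent letters, we introduce
\[\theta=\pi\tau^*s,\qquad \theta_1=\theta r,\qquad \theta_2=\theta rr,\qquad s_1=sr,\qquad s_2=srr.\]
In (\ref{long}), replace $\pi\tau^*s$ by $\theta$. Then let each $s$ and $\theta$ absorb as many of the letters $r$ directly after it as it can, up to two. We call the result a \emph{normal word}. Put
\begin{align*}
E&=\{s,s_1,s_2,r,\ell\}, & R&=\{r^*,\ell^*,b^*,c^*,\tau^*,y^{\pm1},z^{\pm1}\},\\
M&=E\cup R\cup\{m\}, & U&=M\cup\{\pi,\theta,\theta_1,\theta_2\},
\end{align*}
and $A=U\cup\{\bar r,\bar\ell,\bar b,\bar c,\tau\}$. The definitions of walk, route and sweep say exactly that the normal words are the words in $A$ that obey the following table.
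\[\begin{array}{l|l@{\qquad}l|l}
\mbox{letter}&\mbox{may be followed by}&\mbox{letter}&\mbox{may be followed by}\\ \hline
\bar r & U\cup\{\bar r,\bar b\} & r^* & E\cup\{r^*,b^*,y^{\pm1}\}\\
\bar\ell & U\cup\{\bar\ell,\bar c\} & \ell^* & E\cup\{\ell^*,c^*,y^{\pm1}\}\\
\bar b,\ \bar c & U\cup\{\bar b,\bar c\} & b^*,\ c^* & E\cup\{b^*,c^*,y^{\pm1}\}\\
\tau & U & \tau^* & E\\
\pi & U-\{\tau^*\} & y^{\pm1} & (E\cup R)-\{y^{\mp1}\}\\
s,\ \theta & E-\{r\} & z^{\pm1} & (E\cup R)-\{z^{\mp1}\}\\
s_1,\ \theta_1 & M-\{r,\ell\} & r & M-\{\ell\}\\
s_2,\ \theta_2 & M-\{m,\ell\} & m & M\\
\ell & \{\ell\} & &
\end{array}\]

\subsection{The groups $\widehat{BV}$ and $\widehat V$}
Write $\widehat G$ for the group that corresponds to $G$, and let $\lambda_0$ be the generator of \cite{brin1} that splits the first strand. Any forest becomes simple when it is multiplied on the left by a high power of $\lambda_0$. So every element of $\widehat G$ has the form $\lambda_0^{-i}g\lambda_0^j$ with $g\in G$. Counting carets shows that this is trivial only if $i=j$ and $g=1$.

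Thus $\widehat G$ is the ascending HNN extension of $G$ along $g\mapsto\lambda_0g\lambda_0^{-1}$, which places a copy of $g$ on the cone $0$. A half turn of all diagrams about the vertical axis is an automorphism of $G$ that conjugates this embedding to $\varphi$. We may therefore identify
\[\widehat G=\langle G,t\mid tgt^{-1}=\varphi(g)\mbox{ for all }g\in G\rangle.\]

By Corollary~\ref{Htrans} and Lemmas~\ref{pi}, \ref{plus} and \ref{route}, a left transversal for $\varphi(G)$ in $G$ consists of the words $a\pi^nue$. Here $a$ is as in (\ref{long}), $u$ is as in Lemma~\ref{plus}, $e$ is a closed route, and $u$ does not begin with $\tau^*r$ if $n\ge1$. After abbreviation, these are exactly the normal words that are empty or end with a letter in
\[B=\{\bar r,\bar\ell,\bar b,\bar c,\tau,\pi,m,r,s_1,s_2,\theta_1,\theta_2,y^{\pm1},z^{\pm1}\}.\]
Call this set of words $\mathcal T$.

The normal form theorem for HNN extensions \cite[IV.2.1]{ls} now writes each element of $\widehat G$ uniquely as
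\[t^{-i}\,w_1t\,w_2t\cdots w_jt\,g,\]
where $i,j\ge0$, $w_1,\dots,w_j\in\mathcal T$, $g\in G$, and $w_1$ is not empty if $i,j>0$. So we add the letters $t^{\pm1}$ and extend the table. The letters of $B$ may also be followed by $t$, and each of $t$ and $t^{-1}$ may be followed by any letter but the other. We again call the words that obey the table normal. We have proved the following.

\begin{thm}\label{NF}
Each element of $\widehat{BV}$, $BV$, $\widehat V$ or $V$ is represented by exactly one word that obeys the table. The alphabets have $26$, $24$, $22$ and $20$ letters, respectively.
\end{thm}

\section{Rewriting}

\subsection{More generators}
Let $Z_0$ be the set of non-trivial elements of $F$ that have a triple with at most six strands. Let $Z_1$ be the set of elements that have a triple with at most six strands whose braid is some $\sigma_i^{\pm1}$ or comes from one by splitting strands. Put
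\[X_K=Z_0^*\cup Z_1^*\cup\{y^{\pm1},z^{\pm1}\},\qquad X_1=rX_Kr^{-1}.\]
Let $X$ be the finite subset $A\cup A^{-1}\cup\bar Z_0\cup\bar Z_1\cup X_K\cup X_1$ of $G$.

\begin{lemma}\label{words}
In each case below, an element with a given triple is represented by a word in the stated letters that fits its top tree. In (b)--(d) the top tree is taken to have the form $(\bullet,S)$.
\begin{enumerate}
\item[(a)] For $F$ use $Z_0$, and for $G$ use $Z_0\cup Z_1$. In the case of $F$, if a chosen strand has both ends at depth at most $2$, then it can be kept at depth at most $2$ in all the intermediate trees.
\item[(b)] For $N$ use $Z_0^*\cup\{y^{\pm1},z^{\pm1}\}$.
\item[(c)] For $K$ use $X_K$, and for $K_1$ use $X_1$.
\item[(d)] For $K_0$ use $X_1\cup\{s^{\pm1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a non-trivial tree, apply $\ell$ until the left subtree is a leaf. Then move the other leaves to the left, one at a time, by words $s^jr$. The result depends only on the number of leaves. So $r^{\pm1}$ and $s^{\pm1}$ suffice for $F$.

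If a strand is chosen, use $r^{\pm1}$ to bring both of its ends to the same one of the nodes $0$, $10$ and $1$. Then use copies of $r^{\pm1}$ and $s^{\pm1}$ in the one or two remaining subtrees. These copies have at most six strands.

For $G$, write the braid in the letters $\sigma_i^{\pm1}$. With suitable trees, each letter is an expansion of a triple with at most four strands. This proves (a).

An element of $N$ is a closed route times an element of $F^*$. So (b) follows from Lemma~\ref{route} and (a). Part (c) follows from $K=N\varphi(G)$ and conjugation by $r$. For (d), the element is trivial if $S$ is. Otherwise its second strand joins some $10^{i+1}$ to some $10^{j+1}$, and the element lies in $s^iK_1s^{-j}$.
\end{proof}

\subsection{Detours}
For $x\in X$ and $g\in G$, the \emph{edge} $(x,g)$ runs from $g$ to $xg$. It is a \emph{tree edge} if one of the normal words for $g$ and $xg$ comes from the other by putting a letter in front. These edges form a spanning tree. A \emph{detour} for $(x,g)$ is a word $x_1\cdots x_p$ in $X$ that represents $x$. Its edges are the $(x_i,\,x_{i+1}\cdots x_pg)$. We make the same definitions for $\widehat G$, adding $t^{\pm1}$ to $X$.

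\begin{prop}\label{flow}
For $G$ and for $\widehat G$ there are an integer $\kappa$, a rank function from the non-tree edges to a well ordered set, and a detour for each non-tree edge $(x,g)$, with the following properties. The detour depends only on $x$ and the first $\kappa$ letters of the normal word for $g$. Each of its edges is a tree edge or has smaller rank than $(x,g)$.
\end{prop}

Here the first $\kappa$ letters of a shorter word means the whole word.

\begin{proof}[Proof for $G$]
Call an edge \emph{short} if its ends are at distance at most $4$ in the tree. Since being normal is a condition on adjacent letters, shortness and the tree path are determined by $x$ and the first five letters of the normal word. From the table and the relations $srrm=r$ and $\pi\tau^*r=1$, the following edges and their reverses are short:
\[\begin{array}{ll}
(\pi,g)\mbox{ for }g\in H, & (r,g)\mbox{ and }(m,g)\mbox{ for }g\in P,\\
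(s,g)\mbox{ for }g\in Q, & (y^{\pm1},g)\mbox{ and }(z^{\pm1},g)\mbox{ for }g\in P^\circ.
\end{array}\]

For $g\in P^\circ$, let $(\nu,\xi)$ be the label of the route in its first syllable, and let $L$ be the reduced length of $\nu$. The \emph{next stop} of $g$ is $\eta$ if $\nu$ begins with $y_\eta^{\pm1}$, and is $\xi$ if $\nu=1$. If the next stop is $[v]$, then the normal word begins with $W(v)^*$, and we put $d=|v|$. If it is $o$, then the normal word begins with $z^{\pm1}$ or $\tau^*$, and we put $d=0$. By (\ref{conj}) and (\ref{cosets}), left multiplication by $f^*$ with $f\in F$ preserves $L$ and applies $f^{-1}$ to the next stop.

Give each non-tree edge $(x,g)$ the first \emph{kind} in the list below that applies to it, and the \emph{height} shown there.
\[\begin{array}{c|l|l}
\mbox{kind}&\mbox{condition}&\mbox{height}\\ \hline
1&\mbox{the edge is short}&0\\
2&x\in X_1,\ g\in Q&\mbox{least $j$ with }g\in s^jrP\\
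3&x\in Z_0^*,\ g\in P^\circ&(L,d),\mbox{ ordered lexicographically}\\
4&x\in Z_1^*,\ g\in P^\circ&(L,d),\mbox{ ordered lexicographically}\\
5&x\in X_K,\ g\in mP&\mbox{number of initial letters }m\\
6&x\in X_K,\ g\in H-P&\mbox{least $n$ with }g\in\pi^nP\\
7&x\in\bar Z_0&d,\mbox{ computed from the first stop}\\
8&x\in\bar Z_1&d,\mbox{ computed from the first stop}\\
9&\mbox{any other edge}&0
\end{array}\]
The exponents $j$ and $n$ are non-negative. Membership of $g$ in each of the sets named can be read from the first letter of its normal word.

The \emph{size} of an edge of kinds 2--5 is the least number of leaves of a tree $S$ such that $(\bullet,S)$ is a bottom tree of $x$ and some $(S_0,S)$ is a top tree of $g$. In the order by rank, kind 1 comes first. Kinds 2--5 come next, compared by size, then by kind, then by height. Kinds 6--9 come last, compared by kind and then by height. If an edge meets one of the conditions and also an earlier one, this only lowers its rank.

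Suppose that a detour has its letters in $K$ and fits the top tree of $x$ that corresponds to $(\bullet,S)$. Then it does not increase size. In kinds 2--4 each detour is built from $x$ and a bounded initial piece of the first syllable of $g$, and this piece fits $(S_0,S)$ by Lemma~\ref{fit}. We always apply Lemma~\ref{words} to the smallest tree that is compatible with $x$ and this piece. The resulting words fit all larger trees. So they do not increase size, and they are chosen without reference to $S$.

\smallskip
\emph{Kind 1.} Use the tree path.

\smallskip
\emph{Kind 2.} The tree $S$ is non-trivial, since $x\in K_0-\{1\}$. If the height is $0$, use $r\,(r^{-1}xr)\,r^{-1}$. The outer edges are short. The middle edge has its letter in $X_K$ and starts in $P$. Its size is smaller, since the right subtree of $S$ serves for it.

If the height is $j>0$, use $s\,(s^{-1}xs)\,s^{-1}$, with $s^{-1}xs\in K_1$ written in $X_1$. The group $K_1$ preserves each set $s^irP$, because $s^{-i}K_1s^i\le K_1$ and $K_1rP=rP$. So the inner edges have height $j-1$.

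\smallskip
\emph{Kinds 3 and 4, with $d<6$ and $L=0$.} The route $e$ of $g$ has bounded length. Write $xe=e'k_0$, with $e'$ a route and $k_0\in K_0$. Use $e'k_0e^{-1}$, with $k_0$ written in $X_1\cup\{s^{\pm1}\}$. The words $e$ and $e'$ begin the normal words for $g$ and $xg$, so they give tree edges. The other edges start in $Q$, and are short or of kind 2.

\smallskip
\emph{Kinds 3 and 4, with $d<6$ and $L>0$.} Let $\omega=y_\eta^{\pm1}$ be the first letter of $\nu$, and use
\[(x\omega x^{-1})\;x\;\omega^{-1}.\]
The middle edge starts at $\omega^{-1}g$, where $L$ is smaller. In kind 4, write the two outer factors by Lemma~\ref{words}(b). Their edges have kind at most 3.

In kind 3, if $\omega=z^{\pm1}$ then the outer factors are single short edges. Otherwise write $\omega=p^*y^{\pm1}(p^*)^{-1}$ and $x\omega x^{-1}=q^*y^{\pm1}(q^*)^{-1}$, where $p^*$ and $q^*$ are the walks that begin the normal words for $g$ and $xg$. The detour is
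\[q^*\,y^{\pm1}\,\bigl((q^*)^{-1}\,x\,p^*\bigr)\,y^{\mp1}\,(p^*)^{-1}.\]
Outside the large parentheses we have tree edges. Inside them the letters are in $Z_0^*$, and $L$ is smaller at every vertex.

\smallskip
\emph{Kinds 3 and 4, with $d\ge6$.} Write $x=f^*$, and write the next stop as $[v_0v_1]$ with $|v_0|=6$. A bounded initial piece of the normal word determines $v_0$, and $v_0$ is a node of $S^\tau$. Take the smallest triple for $f$ whose bottom tree contains $v_0$. Then $v_0$ is a leaf, and its strand starts at some leaf $v_0'$.

In kind 3, the next stop of $xg$ is $[v_0'v_1]$. By Lemma~\ref{walk}, the normal words for $g$ and $xg$ begin with words $p^*$ and $q^*$, where $p$ and $q$ depend only on $v_0$ and $v_0'$ and bring these leaves to depth at most $2$. Use
\[q^*\,(q^{-1}fp)^*\,(p^*)^{-1},\]
with $q^{-1}fp$ written by Lemma~\ref{words}(a) so as to keep the strand at depth at most $2$. The outer factors give tree edges. At the inner edges $L$ is unchanged, and the new value of $d$ is at most $2+|v_1|$.

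In kind 4, the strands of $f$ form at most four blocks of parallel strands, two of which cross. Make the strand at $v_0$ a block by itself, so that there are at most six. Give each block the same subtree at its top and at its bottom. This writes $f=f_1f_2f_3$, with $f_1,f_3\in F$ and $f_2\in Z_1$, where the chosen strand ends at depth at most $5$ in the bottom tree of $f_2$. Use $f_1^*f_2^*f_3^*$, with $f_1$ and $f_3$ written in $Z_0$. All edges but one have kind at most 3. At the remaining edge $L$ is unchanged, and the new value of $d$ is at most $5+|v_1|$.

\smallskip
\emph{Kind 5.} Use $mxm^{-1}$. The middle edge has no greater size, and has an earlier kind or a smaller height.

\smallskip
\emph{Kind 6.} Use $\pi(\pi^{-1}x\pi)\pi^{-1}$, with $\pi^{-1}x\pi\in K$ written in $X_K$. By Lemma~\ref{pi}, the inner edges start in $\pi^{n-1}P$.

\smallskip
\emph{Kinds 7 and 8.} Left multiplication by $\bar f$ with $f\in F$ applies $f^{-1}$ to the first stop. So if $d\ge6$, we can use the detours of kinds 3 and 4 with bars in place of stars. If $d<6$, let $a$ and $a'$ be the representatives of $gH$ and $xgH$ from Corollary~\ref{Htrans}. Use $a'(a'^{-1}xa)a^{-1}$, with the middle factor written in $X_K\cup\{\pi^{\pm1}\}$. The inner edges start in $H$ and have kind at most 6.

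\smallskip
\emph{Kind 9.} Write $x$ in $\bar Z_0\cup\bar Z_1$.
\end{proof}

\begin{proof}[Proof for $\widehat G$]
Let $\kappa\ge5$ work for $G$. We show that $\kappa+1$ works for $\widehat G$. Edges with letter $t^{\pm1}$ are tree edges, so let $x\in G$. Left multiplication by $G$ does not change the sequence of letters $t^{\pm1}$ in a normal word. We compare ranks first by the number of these letters. If the normal word for $g$ has none, we use the detour already chosen.

If the normal word begins with $t^{-1}$, use $t^{-1}\varphi(x)t$. If it begins with $wt$, where $w\in\mathcal T$ has length at most $\kappa$, write $xw=w'\varphi(x')$ with $w'\in\mathcal T$ and use $w'tx't^{-1}w^{-1}$. Here $\varphi(x)$ and $x'$ are written in $X\cap G$. In both cases the non-tree edges of the detour have fewer letters $t^{\pm1}$. We give the edges of these two cases the lowest rank for their number of letters $t^{\pm1}$.

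It remains to treat a normal word that begins with $wt$, where $w\in\mathcal T$ is longer than $\kappa$. Give $(x,g)$ the detour of $(x,w)$, and rank it, among edges with its number of letters $t^{\pm1}$, by the rank of $(x,w)$. In kind 1 this is again a tree path. In general, an edge $(x_i,\gamma w)$ of the detour in $G$ becomes an edge at $\gamma g$. The normal word for $\gamma g$ begins with $w't$, where $w'\in\mathcal T$ represents $\gamma w\varphi(G)$. If $w'$ has length at most $\kappa$, the rank has dropped. Otherwise we check that the proof for $G$ survives the change from $\gamma w$ to $w'$.

These two elements have the same first stop, which settles kinds 7--9. In kind 6, we have $w\in\pi^nP^+$, and the inner vertices lie in $\pi^{n-1}P^+$. This set is a union of left cosets of $K$, so it contains $w'$ as well.

In kinds 2--5 every vertex $\gamma w$ lies in $P^+$. Write $\gamma w=uk$ as in Lemma~\ref{plus}, so that $w'=ue$ with $e$ the closed route for $k$. By Lemmas~\ref{plus} and \ref{route}, each non-trivial top tree of $\gamma w$ is a top tree of $w'$. So size does not grow. If $u$ is not empty, then $\gamma w$ and $w'$ have the same first syllable and the same number of initial letters $m$, and nothing else was used.

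If $u$ is empty, then $\gamma w\in K$. This happens in two ways. It may happen at the middle edge in kind 5, or in kind 2 with height $0$. Then $w'\in P^\circ$, and the drop in kind or in size remains. Otherwise the kind is 3 or 4 and $w$ is itself a closed route, so $L>0$. The edges whose heights we compared, and those along the initial walks, then have their vertices in $NF^*$. At such a vertex $\nu f^*$, the route has first label $\nu$, and $w'$ is the closed route for $\nu$. Since $w'$ is not empty, it has the same $L$ and the same next stop.
\end{proof}

\subsection{The rules}

\begin{thm}\label{RW}
For each of $\widehat{BV}$, $BV$, $\widehat V$ and $V$ there are a finite generating set $X$, an integer $\kappa$ and a finite set of rewriting rules with the following properties.
\begin{enumerate}
\item[(I)] The rules hold in the group. There is one with left side $xp$ whenever $x\in X$, the word $p$ is normal of length at most $\kappa$, and $xp$ is not normal. The irreducible words are the normal words of Theorem~\ref{NF}.
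\item[(II)] Given a word that is not normal, let $q$ be its longest normal suffix, let $x$ be the letter before $q$, and let $p$ be the first $\kappa$ letters of $q$. Apply the rule for $xp$ there. Repeating this step takes every word to its normal form in finitely many steps.
\end{enumerate}
In particular, the rules are confluent and they present the group.
\end{thm}

\begin{proof}
Take $X$ and $\kappa$ from Proposition~\ref{flow}. If $p$ begins with $x^{-1}$, let the rule cancel this pair. Otherwise $(x,p)$ is not a tree edge, and we let the rule replace $x$ by its detour. Every left side fails to be normal, and every word that is not normal contains a left side. This gives (I).

For (II) it is enough to show that, when $q$ is normal, the procedure turns a suffix $xq$ into a normal word before it changes anything further left. This is clear for a tree edge. For any other edge, $x$ is replaced by its detour, whose letters are then treated from right to left. Each of them gives a tree edge or an edge of smaller rank, so the claim follows by induction on rank.
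\end{proof}

A group is \emph{autostackable} \cite{bhh} if it has a prefix closed normal form, and detours of bounded length for the non-tree edges of its Cayley graph, with two properties. Passing repeatedly from a non-tree edge to a non-tree edge of its detour must stop. Also, the triples of a normal form, a generator and the corresponding detour must form a synchronously regular language, a tree edge being its own detour.

\begin{cor}
The groups $\widehat{BV}$, $BV$, $\widehat V$ and $V$ are autostackable.
\end{cor}

\begin{proof}
Invert all words, so that generators multiply on the right. The inverted normal words form a prefix closed regular language. By Proposition~\ref{flow}, the first property holds, and a detour depends only on its generator and the last $\kappa$ letters of the normal form. So the set of triples is a finite union of products of a regular language with two singletons.
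\end{proof}

\end{document}
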